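\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[equation]{Conventions}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

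\begin{document}

\title[Polynomial modules tensored with arbitrary modules]{Tensor products of polynomial modules with arbitrary Virasoro modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ondrus and Wiesner induced Virasoro modules $V_\mu^f$ from characters of polynomial subalgebras $\Vir^f$, and decided when $V_\mu^f\otimes V$ is simple for $V$ locally annihilated by the positive part. We give a necessary and sufficient condition for every module $V$. When all roots of $f$ have multiplicity at least four, the product is simple exactly when $V_\mu^f$ is simple and $V$ is simple over $\Vir^f$. At a root of smaller multiplicity there is one further possible obstruction, an operator on $V$ that transforms like an affine or projective connection. We rule it out for two large classes of modules. For modules arising from the Weyl algebra, the resulting criterion compares the multiplicities of the roots of $f$ with the slopes of a differential equation.
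\end{abstract}

\maketitle

\section{Introduction}

All vector spaces are over $\cc$. We write $\cc^\times=\cc\setminus\{0\}$, $\cc[t^\pm]$ for the Laurent polynomials, and $\partial=d/dt$.

The Virasoro algebra $\Vir$ has a basis consisting of a central element $z$ and elements $e_j$, $j\in\z$, with
$$[e_j,e_l]=(l-j)e_{j+l}+\delta_{l,-j}\frac{j^3-j}{12}z.$$
It maps onto $\cc[t^\pm]\partial$ by $e_j\mapsto t^{j+1}\partial$ and $z\mapsto0$. We denote the image of $x$ by $p_x\partial$. A nonzero polynomial $f$ determines the \emph{polynomial subalgebra}
$$\Vir^f=\{x\in\Vir\mid p_x\in f\,\cc[t^\pm]\},$$
and a character $\mu$ of $\Vir^f$ determines the module $V_\mu^f=U(\Vir)\otimes_{U(\Vir^f)}\cc_\mu$.

For linear $f$ these are the modules $\Omega(\lambda,b)$ of L\"u and Zhao \cite{LZ14}. Tan and Zhao \cite{TZ16,TZ13} tensored them with \emph{locally annihilated} modules, in which each vector is killed by $e_j$ for $j\gg0$. The simple modules of that kind had been described by Mazorchuk and Zhao \cite{MZ14}. Ondrus and Wiesner \cite{OW17} introduced $V_\mu^f$ for general $f$. Their main theorem determines when $V_\mu^f\otimes V$ is simple, again for locally annihilated $V$.

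Later work has enlarged the supply of factors \cite{CHHS19,GLW17,LGW17}, and Pham \cite{P25} has placed the modules $V_\mu^f$ within an orbit method built on the local functions of Petukhov and Sierra \cite{PS23}. For general Lie algebras, L\"u and Zhao \cite{LZ13} gave a sufficient condition for a tensor product to be simple: one factor should remain simple over the annihilators of vectors of the other. In the case of $V_\mu^f$, these annihilators lie arbitrarily deep inside $\Vir^f$.

Here we remove every hypothesis on $V$. Theorem \ref{thm:main} says that $V_\mu^f\otimes V$ is simple if and only if (a) $\mu$ satisfies an explicit nondegeneracy condition, (b) $V$ is simple as a $\Vir^f$-module, and (c) at each root of $f$ of multiplicity at most three, $V$ admits no operator obeying the transformation law \eqref{eqn:conn} of a connection. Condition (c) is empty when all multiplicities are at least four. We show that it also follows from (b) if $V$ is not faithful modulo the center, or if some element outside $\cc e_0+\cc z$ acts locally finitely on $V$. We have not been able to decide whether (c) follows from (b) for all $V$.

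The criterion detects behavior that locally annihilated modules do not show. For each $s\ge1$ we exhibit a simple module $V$ such that, for nondegenerate $\mu$, the product $V_\mu^{(t-\lambda)^n}\otimes V$ is simple precisely when $n\le s$.

Section \ref{sec:local} expands $\Vir$ at the roots of $f$ and finds the eigenvectors in $V_\mu^f$. Section \ref{sec:sub} converts submodules of $V_\mu^f\otimes V$ into finite-dimensional spaces of operators on $V$, and Section \ref{sec:conn} shows that such spaces are controlled by connections. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:app} makes it explicit for several families and recovers the theorem of \cite{OW17}.

\section{Polynomial subalgebras near the roots of $f$}\label{sec:local}

We begin by replacing $\Vir$ with a direct sum of Lie algebras, one for each root of $f$.

\begin{conv}\label{conv}
Fix $k\ge1$, distinct $\lambda_1,\dots,\lambda_k\in\cc^\times$, and integers $n_i\ge1$. Put
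$$f=\prod_i(t-\lambda_i)^{n_i},\qquad f_0=\prod_i(t-\lambda_i).$$
Fix a character $\mu$ of $\Vir^f$, and let $v_\mu$ be the canonical generator of $V_\mu^f$. An \emph{eigenvector} for a Lie algebra is a vector that spans a one-dimensional submodule.
\end{conv}

\subsection{Characters}
As in \cite[Section 3]{OW17}, we have $[\Vir^f,\Vir^f]=\Vir^{f^2}$. Indeed, $[fg\partial,fh\partial]=f^2(gh'-g'h)\partial$. Moreover, if $f=\sum a_lt^l$ and $x_j=\sum a_le_{j+l}$, then $[x_{-2},x_2]-2[x_{-1},x_1]=-\frac12a_0^2z$. Hence there are unique scalars $\mu_{i,m}$ with
$$\mu(x)=\sum_{i=1}^k\ \sum_{m=n_i-1}^{2n_i-2}\mu_{i,m}\,\frac{p_x^{(m+1)}(\lambda_i)}{(m+1)!}.$$
Call $\mu$ \emph{nondegenerate at $\lambda_i$} if
$$\mu_{i,0}\ne0\quad(\text{when }n_i=1),\qquad(\mu_{i,2n_i-3},\mu_{i,2n_i-2})\ne(0,0)\quad(\text{when }n_i\ge2).$$
Call it \emph{nondegenerate} if this holds at every root. For $n_i\geq2$ this is the ``large degree'' condition of \cite{OW17}. For $n_i=1$ it is the condition found there for linear $f$.

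\subsection{Local modules}
Let $\fl_i$ be a copy of $\cc[t]\partial$, with basis $L_{i,m}=(t-\lambda_i)^{m+1}\partial$ for $m\ge-1$. When $i$ is fixed we write $L_m$, so that $[L_m,L_l]=(l-m)L_{m+l}$. Set
$$\fl_i^{\ge m}=\spn\{L_{i,l}\mid l\ge m\},\qquad\fb_i=\fl_i^{\ge0},\qquad\fq_i=\fl_i^{\ge n_i-1}.$$
Let $\fl$, $\fb$, $\fq$ be the direct sums over $i$ of $\fl_i$, $\fb_i$, $\fq_i$, and let $\fb_i'=\bigoplus_{j\ne i}\fb_j$. Then $\fq$ is an ideal of $\fb$.

Call a vector in a $\Vir$-module \emph{local} if some $\Vir^{f^N}$ kills it. The local vectors form a submodule, since $[\Vir^{f^{N+1}},\Vir]\subseteq\Vir^{f^N}$. This submodule carries an action of $\fl$, defined as follows. Suppose $\Vir^{f^N}w=0$ and $\xi=(g_i\partial)_i\in\fl$. Choose $x\in\Vir$ with $p_x\equiv g_i$ modulo $(t-\lambda_i)^{Nn_i}$ for all $i$, and put $\xi w=xw$. The Chinese remainder theorem shows that this is well defined. Approximating modulo $f^{N+1}$ shows that it respects brackets.

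Under this correspondence, the actions of $\Vir^{f_0}$ and $\Vir^f$ become those of $\fb$ and $\fq$. On a finite-dimensional $\fb$-module of local vectors, $\fb$ acts through a solvable quotient, so Lie's theorem applies.

All vectors of $V_\mu^f$ are local, and $\fq$ acts on $v_\mu$ by the character $\mu(L_{i,m})=\mu_{i,m}$, where $\mu_{i,m}=0$ for $m>2n_i-2$. Since $\fl/\fq\cong\Vir/\Vir^f$, the PBW theorem gives
\begin{equation}\label{eqn:factor}
V_\mu^f\cong S_1\otimes\cdots\otimes S_k,\qquad S_i=U(\fl_i)\otimes_{U(\fq_i)}\cc_\mu,
\end{equation}
as $\fl$-modules. Write $v_i$ for the generator of $S_i$.

If $n_i\ge2$, then $\fq_i$ acts nilpotently on $\fl_i/\fq_i$. Hence $\xi-\mu(\xi)$ is locally nilpotent on $S_i$ for every $\xi\in\fq_i$. If $n_i=1$ and $h=\mu_{i,0}$, then $S_i=\cc[L_{-1}]v_i$, and induction on $d$ gives
\begin{equation}\label{eqn:verma}
\begin{gathered}
L_0L_{-1}^dv_i=(h-d)L_{-1}^dv_i,\qquad L_1L_{-1}^dv_i=-d(2h-d+1)L_{-1}^{d-1}v_i,\\
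L_dL_{-1}^dv_i=(-1)^d(d+1)!\,h\,v_i.
\end{gathered}
\end{equation}

The next lemma is essentially contained in \cite[Section 4]{OW17}. We include a short proof.

\begin{lem}\label{lem:eigen}
The module $S_i$ has a $\fq_i$-eigenvector outside $\cc v_i$ if and only if $\mu$ is degenerate at $\lambda_i$.
\end{lem}

\begin{proof}
Write $n=n_i$. If $\mu$ is degenerate at $\lambda_i$, then $L_{n-2}v_i$ is an eigenvector. Suppose $\mu$ is nondegenerate at $\lambda_i$. The case $n=1$ follows from \eqref{eqn:verma}, so let $n\ge2$. Let $r\in\{2n-3,2n-2\}$ be the largest index with $\mu(L_r)\ne0$.

Put $S^{(j)}=U(\fl_i^{\ge j})v_i$. Then $S^{(n-1)}=\cc v_i$, and $S^{(j)}=\bigoplus_lL_j^lS^{(j+1)}$ for $-1\le j\le n-2$. Any $w\notin\cc v_i$ can therefore be written, for one such $j$, as
$$w=\sum_{l=0}^dL_j^lw_l,\qquad w_l\in S^{(j+1)},\quad d\ge1,\quad w_d\ne0.$$
Let $m=r-j$, so that $m\ge n-1$. The ideal $\fl_i^{\ge r+1}$ of $\fb_i$ kills $S^{(0)}$ and contains $[L_m,\fl_i^{\ge j+1}]$. So $L_m$ acts on $S^{(j+1)}$ as the scalar $\mu(L_m)$. Commuting $L_m$ past the powers of $L_j$, we find
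$$(L_m-\mu(L_m))w\equiv d(2j-r)L_j^{d-1}L_rw_d\pmod{\textstyle\bigoplus_{l<d-1}L_j^lS^{(j+1)}}.$$
Here $2j<r$, and $L_r$ is injective because its only eigenvalue is $\mu(L_r)$. So the left side is nonzero. As $L_m-\mu(L_m)$ is locally nilpotent, $w$ is not an eigenvector.
\end{proof}

\section{Submodules of $V_\mu^f\otimes V$}\label{sec:sub}

Let $V$ be a $\Vir$-module, and let $\Vir$ act on $\End V=\End_\cc V$ by commutators. In this section we relate submodules of $V_\mu^f\otimes V$ to eigenvectors in $V_\mu^f\otimes\End V$. Extracting an intertwiner from a minimal element of a submodule is the classical method for induced modules; see \cite{B69} and \cite[\S5.3]{D96}.

\subsection{Leading terms}
An element $x\in\Vir^f$ acts on $\Vir/\Vir^f\cong\cc[t^\pm]/(f)$ as multiplication by $-p_x'$. Choose a basis $y_1,\dots,y_D$ of a complement to $\Vir^f$ in which these operators are upper triangular. Order $\z_{\ge0}^D$ first by total degree and then lexicographically, starting from the last coordinate.

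The vectors $y^av_\mu=y_1^{a_1}\cdots y_D^{a_D}v_\mu$ form a basis of $V_\mu^f$. The span $S_{\le a}$ of those with exponent at most $a$ is a finite-dimensional $\Vir^f$-module. The quotient $S_{\le a}/S_{<a}$ is given by a character $\nu_a$, and $\nu_a-\mu$ is a linear combination of the functionals $x\mapsto p_x'(\lambda_i)$. In particular, $\nu_a-\mu$ extends to a character of $\fb$.

Each nonzero element of $V_\mu^f\otimes V$ has a leading term $y^av_\mu\otimes w$. By the PBW theorem,
\begin{equation}\label{eqn:lead}
\text{$y^b$ changes the leading term $y^av_\mu\otimes w$ into $y^{a+b}v_\mu\otimes w$.}
\end{equation}
In particular, $v_\mu\otimes V$ generates $V_\mu^f\otimes V$.

If $V$ is simple over $\Vir^f$, we use two forms of Schur's lemma. First, $\End_{\Vir^f}V=\cc$, because $V$ has countable dimension. Second, every $\Vir^f$-eigenvector in $\End V$ is invertible, because its kernel and image are submodules. It follows that each $\Vir^f$-eigenspace in $\End V$ has dimension at most one.

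\begin{lem}\label{lem:reduce}
If $V_\mu^f\otimes V$ is simple, then $V$ is simple over $\Vir^f$. If $V$ is simple over $\Vir^f$, then the following hold.
\begin{itemize}
\item[(i)] If $V_\mu^f\otimes\End V$ has a $\Vir^f$-eigenvector outside $v_\mu\otimes\End V$, then $V_\mu^f\otimes V$ is not simple.
\item[(ii)] If $V_\mu^f\otimes V$ is not simple, then for some $a\ne0$ there is an eigenvector $\Phi\in S_{\le a}\otimes\End V$ with character $\nu_a$ and leading term $y^av_\mu\otimes\id$.
\end{itemize}
\end{lem}

\begin{proof}
A $\Vir^f$-submodule $N$ of $V_\mu^f\otimes V$ generates the $\Vir$-submodule $\sum_by^bN$. Take $N=v_\mu\otimes V'$, where $V'$ is a proper nonzero $\Vir^f$-submodule of $V$. By \eqref{eqn:lead}, all leading coefficients in $\sum_by^bN$ lie in $V'$. This proves the first assertion.

An eigenvector $\Phi$ with character $\nu$ is the same thing as a nonzero $\Vir^f$-map $\cc_\nu\otimes V\to V_\mu^f\otimes V$ whose image lies in some $S_{\le a}\otimes V$.

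For (i), let $y^av_\mu\otimes\phi$ be the leading term of $\Phi$, with $a\ne0$. Then $\phi$ is an eigenvector, hence invertible. By \eqref{eqn:lead}, each nonzero element of $\sum_by^b\Phi(V)$ has leading exponent of the form $a+b$. So this nonzero submodule does not meet $v_\mu\otimes V$.

For (ii), let $M$ be a proper nonzero submodule, and take $a$ minimal with $N=M\cap(S_{\le a}\otimes V)\ne0$. Taking the coefficient of $y^av_\mu$ embeds $N$ in the simple module $\cc_{\nu_a}\otimes V$. This embedding is an isomorphism, and we let $\Phi$ be its inverse. If $a$ were $0$, then $M$ would contain $v_\mu\otimes V$, which is impossible.
\end{proof}

\subsection{Finite endomorphisms}
Let $\cA$ be the set of local vectors in $\End V$. It is a subalgebra on which $\fl$ acts by derivations. Let $\cF\subseteq\cA$ be the sum of all finite-dimensional $\fb$-submodules. It is a subalgebra, and it is $\fl$-stable because $\fl/\fb$ is finite-dimensional.

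The next lemma allows us to use all of $\fb$, although $\Phi$ is an eigenvector only for $\fq$.

\begin{lem}\label{lem:finite}
The eigenvector $\Phi$ of Lemma \ref{lem:reduce}(ii) lies in $V_\mu^f\otimes\cF$.
\end{lem}

\begin{proof}
The span $E$ of the coefficients of $\Phi$ is a quotient of the $\Vir^f$-module $(S_{\le a})^*\otimes\cc_{\nu_a}$. So $E\subseteq\cA$, and $E$ is killed by $\mathfrak r=\bigoplus_i\fl_i^{\ge N}$ for some $N\ge\max n_i$. The composition factors of $E$ are characters $\nu_a-\nu_b$ of $\fq$, all of which extend to $\fb$. Their kernels in $U(\fq/\mathfrak r)$ are therefore $\ad\fb$-stable ideals of codimension one. A suitable product $J$ of these kernels kills $E$. The ideal $J$ is $\ad\fb$-stable, and it has finite codimension because $U(\fq/\mathfrak r)$ is noetherian.

Consequently
$$E'=\{B\in\cA\mid\mathfrak rB=0,\ JB=0\}\cong\Hom_\fq\bigl(U(\fq/\mathfrak r)/J,\ \cA\bigr)$$
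is a $\fb$-module containing $E$. The $\fq$-module $U(\fq/\mathfrak r)/J$ has a finite filtration with one-dimensional quotients, and each $\fq$-eigenspace in $\cA$ has dimension at most one. Hence $\dim E'<\infty$.
\end{proof}

\section{Connections on $\Vir$-modules}\label{sec:conn}

Fix $i$ throughout this section. For $s\in\{1,2\}$, a \emph{connection of order $s$ at $\lambda_i$} on $V$ is an operator $\psi\in\End V$ such that
\begin{equation}\label{eqn:conn}
[x,\psi]=-s\,p_x'(\lambda_i)\,\psi+\frac{p_x^{(s+1)}(\lambda_i)}{(s+1)!}\,\id\qquad\text{for all }x\in\Vir^{f_0}.
\end{equation}
This notion depends only on the set of roots of $f$. Up to normalization, \eqref{eqn:conn} is the law by which the value at $\lambda_i$ of an \emph{affine} ($s=1$) or \emph{projective} ($s=2$) connection transforms, and we use these names. Equivalently, $\psi\in\cF$ and
$$\fb_i'\psi=0,\qquad L_0\psi=-s\psi,\qquad L_m\psi=\delta_{m,s}\,\id\quad(m\ge1).$$

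\subsection{Finding connections}

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] If $V$ has an affine connection at $\lambda_i$, then it has a projective one.
\item[(ii)] If $V$ is simple over $\Vir^f$ and has a connection of order $s$ at $\lambda_i$, then $n_i\le s+1$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), use the Miura transform. If $\psi$ is affine, then $L_1L_{-1}\psi=2\psi=L_1(\psi^2)$ and $L_2L_{-1}\psi=-3\,\id$. It follows that $\frac13(\psi^2-L_{-1}\psi)$ is projective. For (ii), if $n_i>s+1$ then $\psi$ commutes with $\Vir^f$ and is a scalar. This contradicts $L_s\psi=\id$.
\end{proof}

\begin{prop}\label{prop:weights}
Suppose $V$ is simple over $\Vir^f$ and has no affine connection at $\lambda_i$. Then:
\begin{itemize}
\item[(i)] every $\fb_i$-eigenvector in $\cF$ is killed by $\fb_i$;
\item[(ii)] $-1$ is not an eigenvalue of $L_0$ on $\cF$;
\item[(iii)] if $V$ has no projective connection at $\lambda_i$, then $\fl_i\cF=0$.
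\end{itemize}
\end{prop}

\begin{proof}
Every nonzero $\fb_i'$-submodule of $\cF$ contains a $\fb_i'$-eigenvector, by Lie's theorem. Every $\fb$-eigenvector in $\cF$ is invertible, and its inverse is an eigenvector with the opposite character.

For (i), let $\phi$ be a $\fb_i$-eigenvector, so that $L_m\phi=0$ for $m\ge1$. Suppose $L_0\phi=\kappa\phi$ with $\kappa\ne0$. The $\fb_i$-eigenspace containing $\phi$ is $\fb_i'$-stable, so we may assume $\phi$ is a $\fb$-eigenvector. Then $\psi=\phi^{-1}(L_{-1}\phi)$ satisfies
$$\fb_i'\psi=0,\qquad L_0\psi=-\psi,\qquad L_1\psi=-2\kappa\,\id,\qquad L_m\psi=0\quad(m\ge2).$$
So $-\psi/2\kappa$ is an affine connection, a contradiction.

Next let $B\in\cF$ be an $L_0$-eigenvector with eigenvalue $\kappa$. The finite-dimensional space $U(\fb_i)B$ is spanned by $L_0$-eigenvectors with eigenvalues in $\kappa+\z_{\ge0}$. One with the highest eigenvalue is a $\fb_i$-eigenvector. By (i), $\kappa$ is therefore a nonpositive integer.

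Suppose $0$ is the only eigenvalue of $L_0$ on $\cF$. Since $L_m$ shifts generalized eigenvalues by $m$, it acts as zero for $m\ne0$. Then $L_0=-\frac12[L_1,L_{-1}]$ also acts as zero, and (ii) and (iii) hold.

Otherwise, let $-s$ be the largest nonzero eigenvalue, and choose a $\fb_i'$-eigenvector $B$ with $L_0B=-sB$. By the choice of $s$, we have $L_mB=0$ for all $m\ge1$ with $m\ne s$. By (i), $\phi=L_sB$ is nonzero. This forces $s\le2$, since for $s\ge3$ the element $L_s$ is a multiple of $[L_1,L_{s-1}]$.

Now $\fb_i\phi=0$, as $L_0$ has no positive eigenvalues. Also $\fb_i'$ acts on $\phi$ and on $B$ by the same character. Hence $\phi$ is invertible, and $\phi^{-1}B$ is a connection of order $s$ at $\lambda_i$. By hypothesis $s=2$. This proves (ii) and (iii).
\end{proof}

\subsection{Eigenvectors from a projective connection}
Let $\psi$ be a projective connection at $\lambda_i$, and put $\psi_m=L_{-1}^{m-2}\psi$ for $m\ge2$. The span $T$ of $\id$ and the $\psi_m$ is an $\fl_i$-module, because $U(\fl_i)=\cc[L_{-1}]U(\fb_i)$. We have $\fb_i'\psi_m=0$ and $L_0\psi_m=-m\psi_m$. Comparing $L_0$-eigenvalues, and using $L_m\psi_m=-(m+1)L_{m-1}\psi_{m-1}$ for $m\ge3$, we obtain
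\begin{equation}\label{eqn:triangular}
L_m\psi_m\in\cc^\times\id,\qquad L_l\psi_m=0\quad(l>m).
\end{equation}
In particular, $\id,\psi_2,\psi_3,\dots$ is a basis of $T$.

The following lemma is an algebraic form of the classical fact that a projective structure turns $\mathfrak{sl}_2$-covariant expressions into covariant ones, as with the Bol operators (cf.\ \cite{GP89}).

\begin{lem}\label{lem:bol}
Suppose $n_i\le3$ and $V$ has a projective connection at $\lambda_i$. Let $\fa=\fq_i\cap\spn\{L_0,L_1\}$. If $S_i$ has an $\fa$-eigenvector $w\notin\cc v_i$, then $S_i\otimes\cF$ has a $\fq_i$-eigenvector outside $v_i\otimes\cF$ whose coefficients are killed by $\fb_i'$.
\end{lem}

\begin{proof}
Put $\fm=\fl_i^{\ge2}$, so that $\fq_i=\fa\ltimes\fm$. Let $\cO=\cc[T_2,T_3,\dots]$ be the quotient of the symmetric algebra of $T$ in which $\id\in T$ is identified with $1$. Here $T_m$ is the image of $\psi_m$, and we give it degree $m$. The algebra $\fl_i$ acts on $\cO$ by derivations, and $L_m$ lowers degrees by $m$. Symmetrized multiplication defines an $\fl_i$-map $\sigma:\cO\to\cF$ with $\sigma(1)=\id$, and $\fb_i'$ kills its image.

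Suppose $T_m$ is the last variable occurring in $P\in\cO$. By \eqref{eqn:triangular}, $L_mP$ is a nonzero multiple of $\partial P/\partial T_m$. Thus every nonzero $\fm$-submodule of $\cO$ contains $1$. In particular $\sigma$ is injective.

Let $\epsilon:\cO\to\cc$ be the constant term. Since $\cO$ has no elements of degree one, $\epsilon(L_0P)=\epsilon(L_1P)=0$ for all $P$. Consider the $\fm$-map
$$\cO\longrightarrow\bigoplus_dU(\fm)_d^*,\qquad P\longmapsto\bigl(u\mapsto\epsilon(uP)\bigr),$$
where $L_m$ has degree $m$ and $\fm$ acts on the target by right translation. Its kernel does not contain $1$, so it is injective. In degree $d$, both sides have dimension equal to the number of partitions of $d$ into parts at least two. So the map is an isomorphism.

Let $E$ be a finite-dimensional $\fq_i$-submodule of $S_i\otimes\cc_{-\mu}$ containing $w$. On $E$ the algebra $\fm$ acts nilpotently, and $L_m$ acts as zero for $m\gg0$. So $U(\fm)_d$ kills $E$ and $E^*$ for $d\gg0$. By the isomorphism above, the map
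$$1\otimes\epsilon:(E\otimes\cO)^{\fm}=\Hom_\fm(E^*,\cO)\longrightarrow E$$
is bijective. It also commutes with $\fa$. The preimage of $w$ is therefore a $\fq_i$-eigenvector, and it lies outside $v_i\otimes\cO$. Undoing the twist by $-\mu$ and applying $1\otimes\sigma$ completes the proof.
\end{proof}

\section{Simplicity of tensor products}\label{sec:main}

We can now state the criterion. With the notation of Conventions \ref{conv}, put
$$s_i=\begin{cases}1&\text{if }n_i=1\text{ and }2\mu_{i,0}\notin\z_{\ge1},\\2&\text{otherwise.}\end{cases}$$

\begin{thm}\label{thm:main}
Let $V$ be any $\Vir$-module. Then $V_\mu^f\otimes V$ is simple if and only if
\begin{itemize}
\item[(a)] $\mu$ is nondegenerate;
\item[(b)] $V$ is simple as a $\Vir^f$-module; and
\item[(c)] for each $i$ with $n_i\le3$, there is no connection of order $s_i$ at $\lambda_i$ on $V$.
\end{itemize}
\end{thm}

\begin{proof}
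Condition (b) is necessary by Lemma \ref{lem:reduce}, so we assume it throughout. For fixed $i$, write \eqref{eqn:factor} as $S_i\otimes S'$, and put $h=\mu_{i,0}$ if $n_i=1$.

Suppose (a) or (c) fails at $\lambda_i$. We will find a $\fq_i$-eigenvector $\Phi\in S_i\otimes\cF$, outside $v_i\otimes\cF$, with coefficients killed by $\fb_i'$. Tensoring $\Phi$ with the $v_j$ for $j\ne i$ gives a $\Vir^f$-eigenvector. Lemma \ref{lem:reduce}(i) then shows that $V_\mu^f\otimes V$ is not simple.

If (a) fails, take $\Phi=w\otimes\id$, with $w$ the eigenvector from Lemma \ref{lem:eigen}. If (c) fails with $s_i=1$, let $\psi$ be an affine connection and take
$$\Phi=L_{-1}v_i\otimes\id+2h\,v_i\otimes\psi.$$
Then $L_0\Phi=(h-1)\Phi$ and $L_m\Phi=0$ for $m\ge1$.

If (c) fails with $s_i=2$, apply Lemma \ref{lem:bol} with the following vector $w$.
\begin{itemize}
\item If $n_i=3$, then $\fa=0$, and any $w\notin\cc v_i$ will do.
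\item If $n_i=2$, then $\fa=\cc L_1$. Take $w=(L_0^2+L_0-L_{-1}L_1)v_i$. The Casimir element used here commutes with $L_1$, and $w\notin\cc v_i$ by the PBW theorem.
\item If $n_i=1$, then $2h\in\z_{\ge1}$. Take $w=L_{-1}^{2h+1}v_i$, which is an $\fa$-eigenvector by \eqref{eqn:verma}.
\end{itemize}

Conversely, assume (a), (b) and (c). By Lemmas \ref{lem:reduce}(ii) and \ref{lem:finite}, it suffices to show that every $\fq$-eigenvector $\Phi\in V_\mu^f\otimes\cF$ lies in $v_\mu\otimes\cF$. For this it is enough to show that $\Phi\in v_i\otimes S'\otimes\cF$ for each $i$. Note that $S'\otimes\cF$ is a direct sum of copies of $\cF$ as an $\fl_i$-module.

Suppose $s_i=2$. There is no projective connection at $\lambda_i$: this is (c) when $n_i\le3$, and Lemma \ref{lem:basic}(ii) when $n_i\ge4$. By Lemma \ref{lem:basic}(i) there is no affine connection either. Proposition \ref{prop:weights}(iii) shows that $\fl_i$ kills $S'\otimes\cF$. So the components of $\Phi$ in $S_i$, with respect to a basis of $S'\otimes\cF$, are zero or $\fq_i$-eigenvectors. By Lemma \ref{lem:eigen} they lie in $\cc v_i$.

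Suppose $s_i=1$, so that $\fq_i=\fb_i$ and there is no affine connection at $\lambda_i$. Write
$$\Phi=\sum_{l=0}^dL_{-1}^lv_i\otimes\Phi_l,\qquad\Phi_l\in S'\otimes\cF,\quad\Phi_d\ne0.$$
The top coefficient $\Phi_d$ is a $\fb_i$-eigenvector, so $\fb_i\Phi_d=0$ by Proposition \ref{prop:weights}(i). Hence $L_0\Phi=(h-d)\Phi$. Assume $d\ge1$. Then $L_0\Phi_{d-1}=-\Phi_{d-1}$, so $\Phi_{d-1}=0$ by Proposition \ref{prop:weights}(ii). By \eqref{eqn:verma}, the coefficient of $L_{-1}^{d-1}v_i$ in $L_1\Phi=0$ is now $-d(2h-d+1)\Phi_d$. Thus $2h=d-1\in\z_{\ge0}$. This contradicts $h\ne0$ and $s_i=1$, so $d=0$.
\end{proof}

\begin{cor}\label{cor:four}
Let $V$ be any $\Vir$-module, and put $\tilde f=\prod_i(t-\lambda_i)^{\max(n_i,4)}$. If $\mu$ is nondegenerate and $V$ is simple over $\Vir^{\tilde f}$, then $V_\mu^f\otimes V$ is simple. In particular, if every $n_i\ge4$, then $V_\mu^f\otimes V$ is simple if and only if $\mu$ is nondegenerate and $V$ is simple over $\Vir^f$.
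\end{cor}

\begin{proof}
Simplicity over $\Vir^{\tilde f}$ gives (b). It also gives (c), by Lemma \ref{lem:basic}(ii) applied to $\tilde f$.
\end{proof}

Taking $V$ trivial shows that $V_\mu^f$ itself is simple exactly when $\mu$ is nondegenerate. Theorem \ref{thm:main} also shows that, for $f$ without simple roots, the simplicity of $V_\mu^f\otimes V$ does not depend on the choice of nondegenerate $\mu$.

\section{Simple tensor products in particular families}\label{sec:app}

We now verify the conditions of Theorem \ref{thm:main} for three classes of modules.

\subsection{Modules that are not faithful}
Iyudu and Sierra \cite{IS20} proved that, for each $c\in\cc$, every proper quotient of $U(\Vir)/(z-c)$ has finite Gelfand--Kirillov dimension.

\begin{prop}\label{prop:faithful}
If $z$ acts on $V\ne0$ by a scalar $c$ and $V$ has a connection at some $\lambda_i$, then $V$ is a faithful module for $U(\Vir)/(z-c)$.
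\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}(i) we may assume the connection is projective. For $m\ge2$, let
$$\mathfrak v_m=\{x\in\Vir^{f_0}\mid(t-\lambda_i)^{m+1}\text{ divides }p_x\},\qquad U_m=U(\mathfrak v_m)/(z-c).$$
Suppose $U_2$ does not act faithfully, and choose a nonzero $u\in U_2$ of minimal PBW degree that kills $V$. Since $u$ is not a scalar and $\bigcap_mU_m=\cc$, we have $u\in U_m\setminus U_{m+1}$ for some $m$. Choose $y\in\mathfrak v_m\setminus\mathfrak v_{m+1}$, and write $u=\sum_jy^ju_j$ with $u_j\in U_{m+1}$.

By \eqref{eqn:triangular}, $\psi_m$ commutes with $U_{m+1}$, and $[y,\psi_m]$ is a nonzero scalar. Taking the commutator of $u$ with $\psi_m$ shows that $\sum_jjy^{j-1}u_j$ kills $V$. This element is nonzero and has smaller degree, a contradiction.

So $U_2$ acts faithfully. It has infinite Gelfand--Kirillov dimension, since $\dim\mathfrak v_2=\infty$. The theorem of Iyudu and Sierra now gives the result.
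\end{proof}

\begin{cor}\label{cor:nonfaithful}
Suppose $z$ acts on $V$ by $c$, and $V$ is not faithful over $U(\Vir)/(z-c)$. Then $V_\mu^f\otimes V$ is simple if and only if $\mu$ is nondegenerate and $V$ is simple over $\Vir^f$.
\end{cor}

By a theorem of Pham and Tan \cite{PT26}, nonzero modules of this kind occur only for $c=0$.

\subsection{Modules with a locally finite element}
Identify $\spn\{e_j\mid j\ge-1\}$ with $\cc[t]\partial$. For $0\ne F\in\cc[t]$, let $\fk(F)$ be the subalgebra $F\cc[t]\partial$. Say that a simple module $V$ has \emph{polynomial type} if some $\fk(F)$ kills a nonzero vector.

For each $x\in\Vir$ we have $[x,\fk(t^NF^2)]\subseteq\fk(F)$ for $N\gg0$. So in a module of polynomial type, every vector is killed by some $\fk(G)$, where the nonzero roots of $G$ are among those of $F$. Also $\fk(F)+\fk(G)=\fk(\gcd(F,G))$. Hence each nonzero vector has a minimal such polynomial, and the set $\Sigma(V)$ of its nonzero roots does not depend on the vector.

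Let $\omega$ be the automorphism $e_j\mapsto-e_{-j}$, $z\mapsto-z$. It permutes the polynomial subalgebras by inverting the roots. If the twist $V^\omega$ has polynomial type and $V$ does not, put $\Sigma(V)=\Sigma(V^\omega)^{-1}$.

For $x=e_j$ with $j>0$, the next lemma is covered by \cite{MNTZ23}. Its last step is the fact, due to Petukhov and Sierra \cite{PS23}, that subalgebras of finite codimension contain polynomial subalgebras.

\begin{lem}\label{lem:locfin}
If $V$ is simple and some $x\notin\cc e_0+\cc z$ acts locally finitely on $V$, then $V$ or $V^\omega$ has polynomial type.
\end{lem}

\begin{proof}
After twisting, we may assume that the largest index $d$ of an $e_j$ occurring in $x$ is positive. Let $d'$ be the smallest such index. Choose $v\ne0$ with $xv=\alpha v$. For $y\in\Vir$ we have $((\ad x)^ly)v=(x-\alpha)^lyv$, so $(\cc[\ad x]y)v$ is finite-dimensional.

If $d'\ge-1$, then $\fk(1)$ is generated over $\cc[\ad x]$ by $e_{-1},\dots,e_{2d}$. If $d'\le-2$, then $\Vir$ is generated over $\cc[\ad x]$ by $z$ and $e_{2d'},\dots,e_{2d}$. In either case the annihilator $\mathfrak s$ of $v$ in $\fk(1)$ has finite codimension in $\fk(1)$.

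The kernel $\mathfrak s_0$ of the action of $\mathfrak s$ on $\fk(1)/\mathfrak s$ also has finite codimension. So $F\partial,tF\partial\in\mathfrak s_0$ for some $F\ne0$. The identity $[tF\partial,G\partial]-[F\partial,tG\partial]=-2FG\partial$ gives $\fk(F)\subseteq\mathfrak s$.
\end{proof}

\begin{cor}\label{cor:support}
Let $V$ be a simple module such that $V$ or $V^\omega$ has polynomial type. (This holds if some element outside $\cc e_0+\cc z$ acts locally finitely.) Then $V_\mu^f\otimes V$ is simple if and only if $\mu$ is nondegenerate and no root of $f$ lies in $\Sigma(V)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and Corollary \ref{cor:four}, it suffices to prove two claims. First, $V$ is simple over $\Vir^{f^4}$ if no root of $f$ lies in $\Sigma(V)$. Second, $V$ is not simple over $\Vir^{t-\lambda}$ if $\lambda\in\Sigma(V)$. Both claims are compatible with $\omega$, so we may assume $V$ has polynomial type.

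In the first case, each $w\in V$ is killed by some $\fk(F)$ with $F$ coprime to $f$. Since $\Vir=\Vir^{f^4}+\fk(F)$, we get $\Vir\,w=\Vir^{f^4}w$. So every $\Vir^{f^4}$-submodule is a $\Vir$-submodule.

In the second case, put $u=t-\lambda$. Let $V_m$ be the space of vectors killed by $\fk(u^mG)$ for some $G$ with $G(\lambda)\ne0$. Then $V_0=0$ and $\bigcup_mV_m=V$. Each $V_m$ is stable under $\Vir^{u}$, since for $x\in\Vir^u$ we have $[x,\fk(t^Nu^mG^2)]\subseteq\fk(u^mG)$ for $N\gg0$.

Take $m$ minimal with $V_m\ne0$, and let $0\ne w\in V_m$. Suppose $e_{-1}w\in V_m$, and choose one $G$ that works for both vectors. Then $w$ is killed by $\fk(u^mG)+[e_{-1},\fk(u^mG)]$, which contains $\fk(u^{m-1}G^2)$. This gives $w\in V_{m-1}=0$, a contradiction. So $V_m$ is a proper nonzero $\Vir^u$-submodule.
\end{proof}

A simple locally annihilated module has polynomial type with $\Sigma(V)=\emptyset$. Thus Corollary \ref{cor:support} contains the main theorem of \cite{OW17}.

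\subsection{Modules from the Weyl algebra}
Let $\cD=\cc[t^\pm][\partial]$ be the algebra of differential operators on $\cc^\times$. For a simple $\cD$-module $A$ and $b\in\cc$, L\"u and Zhao \cite{LZ14} define a $\Vir$-module $A_b$ by letting $z$ act as $0$ and $e_j$ as $t^{j+1}\partial+jbt^j$. If $A$ has $\cc[t^\pm]$-torsion, then $A_b$ is one of the modules $\Omega(\lambda,b)$. We treat the torsion-free case.

For $\lambda\in\cc^\times$ put $u=t-\lambda$, $R=\cc[[u]]$ and $K=\cc((u))$. Then $\hat A=K\otimes_{\cc[t^\pm]}A$ is a nonzero differential module of finite dimension over $K$. Its slopes are the \emph{slopes of $A$ at $\lambda$}. We normalize them so that regular singular modules have slope $0$ and $K\exp(u^{-s})$ has slope $s$.

We use the following standard facts.
\begin{itemize}
\item A differential module over $K$ is a direct sum of modules with a single slope. For an integer $n\ge1$, all its slopes are at most $n-1$ if and only if it contains an $R$-lattice stable under $u^n\partial$. (See \cite[\S11]{K70} and \cite[Ch.\ 3]{PS03}.)
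\item An $R$-submodule of a finite-dimensional $K$-vector space is the direct sum of a $K$-subspace and a finitely generated free module \cite{K52}.
\end{itemize}

\begin{cor}\label{cor:slopes}
Let $A$ be a simple $\cD$-module without $\cc[t^\pm]$-torsion, and let $b\ne0,1$. Then $V_\mu^f\otimes A_b$ is simple if and only if $\mu$ is nondegenerate and, for each $i$, all slopes of $A$ at $\lambda_i$ are greater than $n_i-1$.
\end{cor}

\begin{proof}
The action of $U(\Vir)$ factors through $\cD$, which has finite Gelfand--Kirillov dimension. So Corollary \ref{cor:nonfaithful} applies, and we need only decide when $A_b$ is simple over $\Vir^f$.

Let $\cD_f$ be the subalgebra generated by $\cc[t^\pm]$ and $f\partial$, and put $Y=tf\partial+btf'$. The algebra $\Vir^f$ acts through the span of the elements $X_j=t^j(Y+jbf)\in\cD_f$. Adapting a computation of \cite{LZ14}, we view
$$X_{m-j}X_j=t^m\bigl(Y+jf+(m-j)bf\bigr)\bigl(Y+jbf\bigr)$$
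as a polynomial in $j$. The coefficient of $j^2$ is $b(1-b)t^mf^2$. So the image of $U(\Vir^f)$ contains $f^2\cc[t^\pm]$ and $Y$, and hence the two-sided ideal $f^2\cD_f$ of $\cD_f$. A nonzero $\Vir^f$-submodule $N$ therefore contains the nonzero $\cD_f$-submodule $f^2\cD_fN$. Thus $A_b$ is simple over $\Vir^f$ if and only if $A$ is simple over $\cD_f$.

Suppose some slope at $\lambda_i$ is at most $n_i-1$. Then $\hat A$ has a nonzero quotient $\pi:\hat A\to H$ containing a lattice $H_0$ stable under $u^{n_i}\partial$. The spaces $A\cap\pi^{-1}(u^jH_0)$ are nonzero $\cD_f$-submodules. They are proper for $j\gg0$, since $\pi(A)\ne0$ and $\bigcap_ju^jH_0=0$.

Now suppose all slopes at each $\lambda_i$ exceed $n_i-1$, and let $N$ be a nonzero $\cD_f$-submodule. The vectors carried into $N$ by a power of $f$ form a nonzero $\cD$-submodule. So each element of $A/N$ is killed by a power of $f$.

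At $\lambda_i$, the $R$-module $RN$ spans $\hat A$ over $K$ and is stable under $u^{n_i}\partial$. Its largest $K$-subspace $H'=\bigcap_ju^jRN$ is a differential submodule, and $RN/H'$ is a $u^{n_i}\partial$-stable lattice in $\hat A/H'$. The hypothesis on slopes forces $H'=\hat A$. Hence $R\otimes(A/N)=0$ at every root of $f$, and $N=A$.
\end{proof}

For example, let $s\ge1$ and $A=\cc[t^\pm,u^{-1}]\exp(u^{-s})$. A nonzero submodule contains some $u^j\exp(u^{-s})$. Applying $u\partial-j$ lowers the exponent $j$ by $s$, so $A$ is simple. Its only slope at $\lambda$ is $s$. For $b\ne0,1$ and nondegenerate $\mu$, we conclude that
$$V_\mu^{(t-\lambda)^n}\otimes A_b\ \text{ is simple}\iff n\le s.$$
So the multiplicities in condition (b) can be neither raised nor lowered. In particular, the product can be simple even though $V$ is not simple over the deeper polynomial subalgebras.

We do not know a module that satisfies (b) but not (c). By the results above, an example would need a root of multiplicity at most three. It would also be faithful modulo the center, and no element outside $\cc e_0+\cc z$ could act on it locally finitely.

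\end{document}
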